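\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}_\lambda}
\newcommand{\cC}{\mathcal{C}_\lambda}
\newcommand{\uk}{\underline{k}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\tr}{tr}

\title[The self-energy up to and beyond the Cherenkov threshold]{Analyticity of the self-energy of an atom up to and beyond the Cherenkov threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A freely moving two-level atom is coupled to the quantized electric field with a small coupling constant $\lambda$. We prove that, for total momenta $|p|<e^{c/\lambda^2}$, its self-energy is real analytic except on one closed analytic surface, which encloses the ball $|p|\le m$. This surface is a natural boundary of the mass shell, and we compute the leading singularity exactly. The range of momenta is optimal up to the value of $c$. The proof rests on a convergent expansion in skeleton diagrams.
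\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the model and statement of the main result}

This paper is about the dispersion law of a neutral atom that carries an electric dipole moment, in the model of Faupin, Fr\"ohlich and Schubnel \cite{FFS}. At weak coupling, this law is known to be analytic as long as the speed of the atom stays away from the speed of light. We follow it up to the speed of light and far into the region of Cherenkov radiation. We use units in which $\hbar$ and the speed of light equal $1$.

\subsubsection{The Hamiltonian}
Let $\mathcal H_f$ be the symmetric Fock space over $L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$. We write $\uk$ for a wave vector $k$ together with a polarization index, $\epsilon(\uk)\perp k$ for the real polarization vectors, and $b(\uk)$, $b^*(\uk)$ for the annihilation and creation operators. We set $H_f=d\Gamma(|k|)$ and $P_f=d\Gamma(k)$. At total momentum $p\in\R^3$, the Hamiltonian on $\C^2\otimes\mathcal H_f$ is
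\begin{equation}
H(p)=\frac{(p-P_f)^2}{2m}+\omega_0P_\uparrow+H_f+\lambda H_I,\qquad
H_I=i\int_{|k|\le1}|k|^{\frac12}\,\epsilon(\uk)\cdot\sigma\,\big(b(\uk)-b^*(\uk)\big)\,d\uk .
\end{equation}
Here $m,\omega_0>0$, $\sigma$ is the vector of Pauli matrices, and $P_\uparrow=\frac12(1+e_z\cdot\sigma)$. For real $\lambda$, the operator $H(p)$ is self-adjoint on $D(H_f+P_f^2)$ and bounded below. These operators are the fibers of a translation invariant Hamiltonian $H$ on $L^2(\R^3)\otimes\C^2\otimes\mathcal H_f$ with respect to the total momentum $P_{tot}$; see \cite[Section 1.1]{FFS}. We study
\[
E(p):=\inf\operatorname{spec}H(p),\qquad \Pi(p):=\mathbf 1_{\{E(p)\}}(H(p)).
\]

Theorem 1.1 of \cite{FFS} states that, for each $\nu<m$, the maps $E$ and $\Pi$ are real analytic on $\{|p|<\nu\}$ if $0\le\lambda<\lambda_c(\nu)$. The constant $\lambda_c(\nu)$ obtained there tends to zero as $\nu\to m$. Ballesteros, Faupin, Fr\"ohlich and Schubnel \cite{BFFS} treat $N$-level atoms and resonances, under the same restriction. For the Nelson model, Abdesselam and Hasler \cite{AH} prove joint analyticity in $p$ and $\lambda$, again for $|p|<m$. For $|p|>m$, De Roeck, Fr\"ohlich and Pizzo \cite{DFP} exclude regular embedded mass shells in a scalar model, and leave open what happens at the bottom of the spectrum. Hinrichs and Lampart \cite{HL} bound the critical momentum of the Bose polaron from below, and ask whether there is a single transition at a finite momentum.

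Our main result is the following.

\begin{theorem}\label{main}
There are constants $\lambda_c,c,C>0$, depending only on $m$ and $\omega_0$, such that the following holds for real $\lambda$ with $0<|\lambda|<\lambda_c$. There is a homeomorphism $v\mapsto p_v=mv+O(\lambda^2)$ from $\{|v|\le1\}$ onto the closure of a domain $\cD\supset\{|p|\le m\}$. Its restriction to the unit sphere $S^2$ is a real analytic embedding with range $\cC:=\partial\cD$. The half-lines $\{p_u+su:s>0\}$, $u\in S^2$, are disjoint and fill $\R^3\setminus\overline{\cD}$. Moreover:
\begin{enumerate}[(1)]
\item For $p\in\overline{\cD}$, $E(p)$ is a simple eigenvalue, and $\nabla E(p_v)=v$. On $\cD$, the maps $E$ and $\Pi$ are real analytic, jointly in $p$ and $\lambda$.
\item On $\{|p|<e^{c/\lambda^2}\}\setminus\overline{\cD}$, $E$ is real analytic, jointly in $p$ and $\lambda$. There $\Pi=0$ and
\[
E(p_u+su)=E(p_u)+s .
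\]
On the whole ball $\{|p|<e^{c/\lambda^2}\}$, $E$ is convex and has a Lipschitz gradient.
\item Let $u\in S^2$, and let $d_u:=\tr(\Pi(p_u)\sigma)$. There is $\beta_u>0$ such that, as $s\downarrow0$,
\begin{equation}\label{law}
E(p_u-su)=E(p_u)-s+\beta_us^2+\Big(\frac{16\pi}{3}\lambda^2|u\wedge d_u|^2+o(1)\Big)s^3\log\frac1s .
\end{equation}
The function $E$ is twice differentiable at no point of $\cC$. Its restriction to $\cD$ has no $C^3$ extension, and hence no analytic extension, to a neighborhood of any point of $\cC$.
\item Each half-line $\{p_u+su:s>0\}$ contains a point of length at most $e^{C/\lambda^2}$ at which $E$ is not real analytic.
\end{enumerate}
\end{theorem}

\begin{remark}
$\quad$
\begin{itemize}
\item By (1), the conclusion of \cite{FFS} holds on the closed ball $|p|\le m$, with a single constant $\lambda_c$. By (3), $\cD$ is the exact domain of analyticity of the mass shell.
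\item For large $\nu$, (1)--(3) locate all singularities of $E$ in $\{|p|<\nu\}$ if $|\lambda|$ is at most a constant times $(\log\nu)^{-1/2}$. By (4), further singularities appear when that constant is large. We do not determine the best constant, nor the behavior of $E$ at larger momenta. We do not treat large $\lambda$.
\item A term $s^3\log s$ at the threshold for the emission of a phonon was predicted by Pitaevskii \cite{Pi}, from a formal study of the Dyson equation. Equation \eqref{law} proves this law in the present model. Its coefficient is exact in $\lambda$, and involves only the dipole moment $d_u$ of the dressed atom.
\item The term $\omega_0P_\uparrow$ breaks rotation invariance. This is why the threshold is described by a surface and not by a number.
\end{itemize}
\end{remark}

\subsection{Outline of the strategy}
We prescribe the velocity $v$ of the dressed atom, and look for its momentum and energy. In the frame moving with velocity $v$, a photon has energy $|k|-v\cdot k$. If $|v|=1$, this energy vanishes along a ray, and only the recoil of the atom keeps the propagator finite. We therefore count an energy as the square of a momentum.

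In Section \ref{tools} we state a bound on the sum of all skeleton diagrams that is uniform in $|v|\le1$ and holds on both sides of the threshold. In Section \ref{dyson} we use it to solve the Dyson equation by a contraction argument, and we identify the solution with the vacuum expectation of the resolvent. In Section \ref{shell} we pass from velocities to momenta. Theorem \ref{main} is proved in Section \ref{fin}. The two longer estimates are proved in the appendices.

The skeleton expansion is a classical formal tool; see \cite{Pi}. Our induction on scales, with normal ordering at each step, is modeled on the spectral renormalization group of Bach, Fr\"ohlich and Sigal \cite{BFS}. Fixing the singularity of the propagator by counterterms is familiar from the theory of Fermi liquids \cite{FST}. Bounds on the photon number by the pull-through formula go back to Fr\"ohlich \cite{Fr}.

\section{Spectral analysis tools}\label{tools}

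The letters $C,c$ denote positive constants that depend at most on $m$ and $\omega_0$. In Sections \ref{tools} and \ref{dyson} we fix a unit vector $u$ and a number $R\ge5$, and we set
\[
\theta(k):=\tfrac14(|k|-u\cdot k).
\]

\subsection{The Hamiltonian in a moving frame}
We need to vary the photon energy and the axis of the atom. The small constant $\gamma_1=\gamma_1(m,\omega_0)$ in the next definition is fixed in Section \ref{dyson}.

\begin{definition}[Data]
Data are triples $(\lambda,n,\omega)$, where $\lambda\in\C$ with $|\lambda|^2\log R<\gamma_1^2$, $n\in\C^3$ with $\operatorname{dist}(n,S^2)<1/10$, and $\omega:\R^3\to\C$ is measurable with
\[
\Re\omega\ge\max(\theta,|\Im\omega|),\qquad|\omega(k)|\le3|k|.
\]
A family of data is holomorphic if $\lambda$, $n$ and each $\omega(k)$ are holomorphic functions of finitely many parameters.
\end{definition}

With $A:=\frac{\omega_0}2(1+n\cdot\sigma)$ and $x\in\R^3$, we set
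\[
K(x):=\frac{(x-P_f)^2}{2m}+A+d\Gamma(\omega)+\lambda H_I .
\]
For real data this operator is self-adjoint on $D(H_f+P_f^2)$, because $H_f\le4\,d\Gamma(\theta)+|P_f|$.

\subsection{Energy-momentum variables}
For $\xi=(\tau,l)\in\C\times\R^3$ we write $t=\Re\tau$ and
\[
h(\xi):=t+|l|^2,\qquad\bar h:=\min(h,1),\qquad r(\xi):=4t+u\cdot l,\qquad\xi^+:=(\tau+|l|^2,l).
\]
We introduce the sets
\[
\cR:=\{|\Im\tau|<t,\ r>-R\},\qquad\cR_0:=\cR\cap\{r>-\sqrt t\},\qquad\mathcal K:=\{|\Im\tau|\le t,\ r\ge|l|\}.
\]
A photon carries $\zeta_\omega(k):=(\omega(k),k)$, which lies in the convex cone $\mathcal K$. We have $r(\zeta_\theta(k))=|k|$. Both $\cR$ and $\cR_0$ are stable under addition of elements of $\mathcal K$, and $\xi^+\in\cR_0$ for all $\xi\in\cR$.

\begin{lemma}\label{geo}
Let $\xi\in\cR$, $\zeta\in\mathcal K$ and $h':=h(\xi+\zeta)$.
\begin{enumerate}[(a)]
\item $r(\zeta)\le4h'+\sqrt{h'}+R$.
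\item If $\xi\in\cR_0$ and $h'\le1$, then $r(\zeta)\le6\sqrt{h'}$ and $h(\xi)\le50h'$.
\item If $h'>5h(\xi)$, then $\xi+\zeta\in\cR_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the momentum component of $\zeta$, and let $t'$ be the real part of the energy component of $\xi+\zeta$. Then $t\le t'\le h'$ and $|k|\le r(\zeta)\le4h'+\sqrt{h'}-r(\xi)$. This gives (a) and the first claim in (b). The second follows from $|l|\le|l+k|+|k|\le7\sqrt{h'}$. If $\xi+\zeta\notin\cR_0$, then $|k|+\sqrt{t'}\le-r(\xi)\le|l|$, and so $h'\le5|l|^2$.
\end{proof}

\subsection{Skeleton diagrams}
\begin{definition}[Skeletons]
A diagram is a row of $N\ge1$ vertices, some of which are joined in pairs by chords. The $a\ge0$ unpaired vertices are its legs, and the $N-1$ gaps between consecutive vertices are its lines. A closed run is a non-empty set of consecutive vertices that is a union of pairs. A skeleton is a diagram in which no proper subset of the vertices is a closed run.
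\end{definition}

Suppose that we are given points $\xi_0,\dots,\xi_a\in\cR$, a $2\times2$ matrix for each leg, and a matrix-valued function $G$ on $\cR$. Each chord $\mathsf c$ carries a variable $\uk_{\mathsf c}$ with $|k_{\mathsf c}|\le1$, and its two vertices carry the matrix $\epsilon(\uk_{\mathsf c})\cdot\sigma$. A line with $i$ legs on its left carries the point $\xi_i+\sum\zeta_\omega(k_{\mathsf c})$, where the sum runs over the chords that pass over the line. If $M_1,\dots,M_N$ are the matrices at the vertices and $\eta_1,\dots,\eta_{N-1}$ the points on the lines, the value of the diagram is
\begin{equation}\label{value}
\int M_1G(\eta_1)M_2\cdots G(\eta_{N-1})M_N\prod_{\mathsf c}\lambda^2|k_{\mathsf c}|\,d\uk_{\mathsf c} .
\end{equation}
The sum of the values of all skeletons with $a$ legs is denoted by $\Sigma[G](\xi_0)$ if $a=0$, and by $V[G](\xi_0,\dots,\xi_a)$ if $a\ge1$.

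\subsection{The majorant}
A \emph{path} is a sequence of real points $\xi_0,\dots,\xi_a\in\cR$ with $\xi_i-\xi_{i-1}=\pm\zeta_\theta(k_i)$ and $|k_i|\le1$. Let $g>0$ and $\rho_j:=64^{-j}$. Given a path, we label the lines as above, with $\omega=\theta$, and we set
\begin{equation}\label{wj}
w_j(\xi_0,\dots,\xi_a):=\sum_{\text{skeletons with $a$ legs}}\ \int\prod_{\text{lines}}\frac{\mathbf 1[h(\eta)>\rho_j]}{h(\eta)}\prod_{\mathsf c}g^2|k_{\mathsf c}|\,dk_{\mathsf c} .
\end{equation}
This increases to a limit $w_\infty\le\infty$. We compare it with
\[
\Phi_j:=\big(h(\xi_0)+\rho_j\big)^{\frac12}\big(h(\xi_a)+\rho_j\big)^{\frac12}\prod_{i=1}^af_j(k_i),\qquad
f_j(k):=\rho_j^{-\frac12}\Big(\rho_j+\max\big(\theta(k),\tfrac14|k|^2\big)\Big)^{-\frac12}.
\]
The difference $w_{j+1}-w_j$ comes from the configurations in which all lines have $h>\rho_{j+1}$ and some have $h\le\rho_j$. We call the latter lines \emph{low}. A chord is low if it passes over a low line.

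\begin{lemma}\label{major}
There is a numerical constant $\gamma_0>0$ such that the following holds if $\gamma:=g\sqrt{\log R}\le\gamma_0$.
\begin{enumerate}[(a)]
\item $w_0\le C\gamma^2$ if $a=0$, and $w_0\le4^a$ if $a\ge1$. These bounds remain true if the sum \eqref{wj} is extended to all diagrams.
\item If $a\ge1$, then $w_j\le6B^{a-1}\Phi_j$, where $B=2^{13}$.
\item If $a\le1$, then $w_{j+1}-w_j\le C\gamma^2\rho_j^{1/8}\Phi_j$.
\item Let $a=0$ and $\xi_0\in\cR_0$. Then $w_{j+1}-w_j\le C\gamma^2\rho_j^{3/2}$, and $w_{j+1}=w_j$ if $h(\xi_0)>50\rho_j$.
\item In (d), the configurations with two or more low chords contribute at most $C\rho_j^2$. The others have a single low line. If their integrand is multiplied by the largest value of $\bar h^{-1/2}$ on the remaining lines, they contribute at most $C\rho_j^{9/8}$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{appA}. We use the lemma in the following way. Suppose that $|G|\le C/h$. Replacing $\tau$ by $t$ and $\omega$ by $\theta$ can only decrease $h$ on each line. Hence $\Sigma[G]$ and $V[G]$ are dominated term by term by $C^aw_\infty$, with $g=C|\lambda|$ and with matrices of bounded norm on the legs. By enlarging $g$ we can also absorb any factor $C^{N-a}$. In particular the terms with $N$ vertices are smaller than the bound on the whole sum by a factor $2^{a-N}$.

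\section{Solution of the Dyson equation}\label{dyson}

From now on $\gamma=C|\lambda|\sqrt{\log R}$, which is small if $\gamma_1$ is small.

\subsection{The first step: From a self-energy to a propagator}
The weight of a derivative $\partial^\alpha=\partial_\tau^{\alpha_0}\partial_l^{\alpha'}$ is $[\alpha]:=\alpha_0+\frac12|\alpha'|$. Let $\mathcal Y$ be the Banach space of continuous functions $Y:\cR\to M_2(\C)$ that are holomorphic in $\tau$, are of class $C^3$ on $\cR_0$, and have finite norm
\[
\|Y\|:=\max_{|\alpha|\le3}\,\sup_{\cR_0}\,\bar h^{([\alpha]-1)_+}|\partial^\alpha Y|+\sup_{\xi\in\cR}\frac{|Y(\xi)-Y(\xi^+)|}{h(\xi)} .
\]
A point $\xi\in\cR_0$ is joined to the origin, within $\cR_0$, by the broken line through $(t,0)$. Integration along this line shows that $Y$ and $\nabla_lY$ have limits $Y(0)$ and $\nabla_lY(0)$ at the origin, and that
\begin{equation}\label{taylor}
|\nabla_lY(\xi)-\nabla_lY(0)|\le C\|Y\|h^{\frac12},\qquad|Y(\xi)-Y(0)-l\cdot\nabla_lY(0)|\le C\|Y\|h .
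\end{equation}
By comparing $\xi$ with $\xi^+$, we see that the second bound holds on all of $\cR$.

Let $\|Y\|<y_0$, where $y_0$ is a small constant. The matrix $A-Y(0)$ has two eigenvalues $-\mathfrak a$ and $-\mathfrak a+\mu$, with $\Re\mu\ge\omega_0/2$. Let $P$ and $\bar P$ be the corresponding eigenprojections, and let $\mathfrak b:=\tr(P\nabla_lY(0))$. These quantities are bounded and depend holomorphically on $Y$ and $n$. We set
\begin{equation}\label{D}
D(\xi):=\tau+\frac{|l|^2}{2m}+A+\mathfrak a+\mathfrak b\cdot l-Y(\xi),\qquad G_Y:=D^{-1}.
\end{equation}

\begin{lemma}\label{prop}
If $y_0$ is small enough, then $D$ is invertible on $\cR$, with $|G_Y|\le C/h$ and $|G_Y(t,0)|\ge c/t$. On $\cR_0$ we have $|\partial^\alpha G_Y|\le Ch^{-1}\bar h^{-[\alpha]}$ for $|\alpha|\le3$.
\end{lemma}

\begin{proof}
By \eqref{taylor}, $D=D^0+X$, where
\begin{equation}\label{X}
D^0=\tau+\frac{|l|^2}{2m}+\mu\bar P,\qquad X=l\cdot\big(\mathfrak b-\nabla_lY(0)\big)+O(\|Y\|h).
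\end{equation}
The choice of $\mathfrak b$ gives $P(\mathfrak b-\nabla_lY(0))P=0$. Let $S:=h^{-1/2}P+(1+h)^{-1/2}\bar P$. Then $|SXS|\le C\|Y\|$ and $|(SD^0S)^{-1}|\le C$. A Neumann series gives $G_Y=SUS$ with $|U|\le C$, and so $|G_Y|\le C/h$. The lower bound follows from $P=G_YDP$ and $|D(t,0)P|\le Ct$.

On $\cR_0$ we have $|S(\partial^\alpha D)S|\le C\bar h^{-[\alpha]}$ for $1\le|\alpha|\le3$. If $[\alpha]\ge1$, this follows from the definition of the norm. If $[\alpha]=\frac12$, it follows from $|\nabla_lX|\le C$ and $|P(\nabla_lX)P|\le Ch^{1/2}$. Differentiating $D^{-1}$ gives the last claim.
\end{proof}

\subsection{The second step: The fixed point}
\begin{lemma}\label{fix}
If $\gamma_1$ is small enough, then for all data the equation $Y=\Sigma[G_Y]$ has a solution with $\|Y\|\le C\gamma^2$. For $|\alpha|\le3$ and $\xi\in\cR_0$ with $h\le\frac12$, it satisfies
\begin{equation}\label{sharp}
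|\partial^\alpha Y|\le C\log\frac1h\quad\text{if }[\alpha]=\tfrac32,\qquad|\partial^\alpha Y|\le Ch^{\frac32-[\alpha]}\quad\text{if }[\alpha]>\tfrac32 .
\end{equation}
In a holomorphic family of data, $\mathfrak a$, $\mathfrak b$ and $G_Y(\xi)$ are holomorphic in the parameters. For real data, $\mathfrak a$ and $\mathfrak b$ are real and $Y(\bar\tau,l)=Y(\tau,l)^*$.
\end{lemma}

\begin{proof}
Let $\|Y\|<y_0$, $G=G_Y$ and $\Sigma=\Sigma[G]$. Suppose first that $\xi\in\cR_0$, so that all lines lie in $\cR_0$. A derivative $\partial^\alpha$ of \eqref{value} gives at most $N^3$ terms. By Lemma \ref{prop}, each costs at most the largest value of $\bar h^{-[\alpha]}$ on the lines. Lemma \ref{major}(a),(d) therefore gives
\begin{equation}\label{dS}
|\partial^\alpha\Sigma(\xi)|\le C\gamma^2\Big(1+\sum_{j:\,50\rho_j\ge h(\xi)}\rho_j^{\frac32-[\alpha]}\Big).
\end{equation}

Now let $\xi=(\tau,l)\in\cR$ and $\eta\in\xi+\mathcal K$. We claim that
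\[
\big|G(\eta)-G(\eta+(|l|^2,0))\big|\le\frac C{h(\eta)}\min\Big(1,\frac{h(\xi)}{\bar h(\eta)}\Big).
\]
If $h(\eta)\le5h(\xi)$, this follows from $|G|\le C/h$. Otherwise $\eta\in\cR_0$ by Lemma \ref{geo}(c), and we can also use the bound on $\partial_\tau G$. We change one line at a time and apply Lemma \ref{major}(a),(c). This gives
\[
|\Sigma(\xi)-\Sigma(\xi^+)|\le C\gamma^2\Big(h(\xi)+\sum_{j\ge0}\min\Big(1,\frac{h(\xi)}{\rho_j}\Big)\rho_j^{\frac18}\big(h(\xi)+\rho_j\big)\Big)\le C\gamma^2h(\xi).
\]
All the series converge locally uniformly. Hence $\Sigma\in\mathcal Y$ and $\|\Sigma\|\le C\gamma^2$.

The values and derivatives of $\Sigma[G_Y]$ at each point are holomorphic in $Y$ along complex lines. By Cauchy's estimate, $Y\mapsto\Sigma[G_Y]$ has Lipschitz constant at most $C\gamma^2$ on the ball $\|Y\|\le y_0/2$. For small $\gamma$ it is a contraction of this ball, uniformly in the data. The fixed point satisfies \eqref{dS}, and hence \eqref{sharp}.

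By induction, the iterates of $Y=0$ are holomorphic in $\tau$ and in the parameters. So is their uniform limit. For real data the iterates satisfy $Y(\bar\tau,l)=Y(\tau,l)^*$, since the mirror image of a skeleton is a skeleton. This makes $\mathfrak a$ and $\mathfrak b$ real.
\end{proof}

From now on $Y$ is this fixed point and $G:=G_Y$. We set
\begin{equation}\label{qe}
q:=-m\mathfrak b,\qquad e:=\frac{q\cdot q}{2m}-\mathfrak a .
\end{equation}
Then $|q|\le C\gamma^2\le1$, and \eqref{D} becomes the Dyson equation
\begin{equation}\label{Dy}
G^{-1}=G_0^{-1}-\Sigma[G],\qquad G_0(\tau,l):=\Big(\frac{(q-l)^2}{2m}+A-e+\tau\Big)^{-1}.
\end{equation}

\subsection{Identification with the resolvent}
For real data, let $\sG(\tau,l):=(K(q-l)-e+\tau)^{-1}$. We write $\langle\,\cdot\,\rangle_\Omega$ for the vacuum expectation, which is a $2\times2$ matrix.

\begin{lemma}\label{ident}
For real data, $K(x)\ge e$ whenever $|x-q|\le R$, and $e$ is an eigenvalue of $K(q)$. For $t>0$, $|l|\le R$ and $M\in M_2(\C)$,
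\begin{equation}\label{green}
\langle\sG(t,l)\rangle_\Omega=G(t,l),\qquad\langle\sG(t,0)M\sG(t,0)\rangle_\Omega=G(t,0)\,V[G]\big((t,0),(t,0)\big)\,G(t,0),
\end{equation}
where the leg carries $M$. The second identity also holds if different real data are used to the left and to the right of $M$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first consider real points of $\cR$ with $t>1$. There $0<G_0\le C/(1+h)$. The bound \eqref{TT} in Appendix \ref{appA} shows that the Neumann series of $\sG$ in powers of $\lambda H_I$ converges. By Wick's theorem and the pull-through formula, the expansions of $\tilde G:=\langle\sG\rangle_\Omega$ and of
\begin{equation}\label{corr}
\langle\sG(\xi_0)M_1\sG(\xi_1)\cdots M_a\sG(\xi_a)\rangle_\Omega
\end{equation}
are the sums over all diagrams, with $G_0$ on the lines and at the two ends. For $\tilde G$ there is also the term $G_0$. These sums converge absolutely by Lemma \ref{major}(a), and $|\tilde G|\le C/h$.

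The union of two overlapping or adjacent closed runs is a closed run. If we delete the maximal closed runs of a diagram with legs, a skeleton remains. Conversely, the diagram is recovered in a unique way by inserting diagrams without legs into the lines and at the ends of this skeleton. Hence
\begin{equation}\label{resum}
\eqref{corr}=\tilde G(\xi_0)\,V[\tilde G](\xi_0,\dots,\xi_a)\,\tilde G(\xi_a).
\end{equation}
If $a=0$, we first cut at the lines over which no chord passes. In each piece, the proper closed runs avoid the first and last vertex, and we delete the maximal ones. This shows that $\tilde G$ solves \eqref{Dy}. Thus $\tilde G-G=\tilde G(\Sigma[\tilde G]-\Sigma[G])G$, and Lemma \ref{major}(a) gives
\[
\sup_{t>1}h|\tilde G-G|\le C\gamma^2\sup_{t>1}h|\tilde G-G|.
\]
So $\tilde G=G$ for $t>1$.

\textbf{Step 2.} Let $|l|\le R$, so that $\xi=(\tau,l)\in\cR$ for all $\tau$ in the sector $|\Im\tau|<t$. Let $\Psi$ be a vector with finitely many photons whose wave functions are bounded and compactly supported. We apply repeatedly the pull-through formula
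\[
b(\uk)\sG(\xi)=\sG(\xi+\zeta_\omega(k))\big(b(\uk)+i\lambda|k|^{\frac12}\mathbf 1_{|k|\le1}\,\epsilon(\uk)\cdot\sigma\,\sG(\xi)\big)
\]
and its adjoint. For $\tau>1$, this expresses $\langle\Psi,\sG(\xi)\Psi\rangle$ as a finite sum of integrals, over compact sets, of matrix elements of \eqref{corr}. Each $\xi_i$ equals $\xi$ plus a sum of vectors $\zeta_\omega(k)$, and consecutive sums differ by one term with $|k|\le1$. All lines then have $h\ge t$, so that $w_\infty=w_j$ as soon as $\rho_j<t$.

By \eqref{resum} and Lemma \ref{major}(b), the function $\tau\mapsto\langle\Psi,\sG(\tau,l)\Psi\rangle$ extends holomorphically to the sector. By Stone's formula, the spectral measure of $K(q-l)$ in the state $\Psi$ vanishes on $(-\infty,e)$. The vectors $\Psi$ are dense, so $K(q-l)\ge e$.

The identities \eqref{green} now follow from Step 1 by analytic continuation in $t$. A closed run lies on one side of the leg, so the argument applies equally to two sets of data. Finally, $tG(t,0)\to\langle\mathbf 1_{\{e\}}(K(q))\rangle_\Omega$ as $t\downarrow0$. This limit is not zero, by Lemma \ref{prop}.
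\end{proof}

The next lemma shows that $e$ is an eigenvalue in only one of these fibers.

\begin{lemma}\label{HF}
Consider real data with $2\theta\le\omega\le2|k|$. If $|x|<R-1$, $K(x)\psi=e\psi$ and $\|\psi\|=1$, then
\[
x=q=\langle\psi,P_f\psi\rangle,\qquad\langle\psi,\sigma\psi\rangle=\frac2{\omega_0}\nabla_ne .
\]
\end{lemma}

\begin{proof}
The function $x'\mapsto\langle\psi,K(x')\psi\rangle$ has a local minimum at $x$, by Lemma \ref{ident}. Hence $x=\langle\psi,P_f\psi\rangle$.

Let $\vartheta:\R^3\to[-1,1]$ be measurable. The functions $(1+s\vartheta)\omega$, $|s|<\frac12$, define a holomorphic family of data. For real $s$, Lemma \ref{ident} gives
\[
e+s\langle\psi,d\Gamma(\vartheta\omega)\psi\rangle\ge e(s),
\]
with equality at $s=0$. Therefore $\langle\psi,d\Gamma(\vartheta\omega)\psi\rangle=e'(0)$, which depends neither on $\psi$ nor on $x$. Since $\vartheta$ is arbitrary and $\omega>0$ almost everywhere, the photon density of $\psi$ in $k$ depends neither on $\psi$ nor on $x$. The same is then true of $\langle\psi,P_f\psi\rangle$. Comparison with an eigenvector of $K(q)$ gives $x=q$. The last identity is obtained in the same way, by varying $n$.
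\end{proof}

\section{The mass shell as a function of the velocity}\label{shell}

Let $\lambda\ne0$ be real and small. We choose
\[
R:=\exp\big(\gamma_1^2/(2\lambda^2)\big),\qquad\nu:=R-m-2,
\]
and we may assume that $\nu\ge3m+3$. For $|v|\le1$ we choose a unit vector $u$ with $v=|v|u$. Then $\omega_v(k):=|k|-v\cdot k$ satisfies $2\theta\le\omega_v\le2|k|$. We write $K_v,G_v,e_v,q_v$ for the objects attached to the data $(\lambda,e_z,\omega_v)$, and we set
\[
p_v:=mv+q_v,\qquad L_v(p):=e_v+v\cdot p-\tfrac m2|v|^2 .
\]
Expanding the square gives
\begin{equation}\label{frame}
H(p)-L_v(p)=K_v(p-mv)-e_v .
\end{equation}
By Lemma \ref{ident}, $E(p_v)=L_v(p_v)$ is an eigenvalue of $H(p_v)$. We use its eigenvector as a trial state and apply Lemmas \ref{ident} and \ref{HF}. This gives
\begin{equation}\label{sandwich}
L_v(p)\le E(p)\le L_v(p)+\frac{|p-p_v|^2}{2m}\qquad(|p|\le\nu).
\end{equation}

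\subsection{Analyticity in the velocity}
\begin{lemma}\label{anv}
The functions $e_v$ and $q_v$ are real analytic in $(v,\lambda)$ for $|v|<1$, and also for $v\in S^2$. They are $O(\lambda^2)$. On $S^2$, the tangential derivatives of $q$ are $O(\lambda^2)$, and $u\cdot q_u>0$.
\end{lemma}

\begin{proof}
The pair $(e_v,q_v)$ does not change if we construct it with another axis $u$, or with a smaller $R$, for which $(\lambda,e_z,\omega_v)$ are data. Indeed, $e_v=\min_{|x|\le1}\inf\operatorname{spec}K_v(x)$ by Lemma \ref{ident}, and Lemma \ref{HF} then identifies $q_v$. Taking $R=5$, we see that $e$ and $q$ are bounded holomorphic functions of $\lambda^2$ and $n$ on a fixed domain. Moreover $q=O(\lambda^2)$ there, and $e_v=O(\lambda^2)$.

Let $|v_0|<1$. For complex $v$ with $|v-v_0|<\frac12(1-|v_0|)$ we have $|\omega_v-\omega_{v_0}|\le\frac12\omega_{v_0}$. So we obtain a holomorphic family of data, and Lemma \ref{fix} gives analyticity near $v_0$.

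On the sphere we move the axis $n$ instead of $v$. A rotation $T$ acts unitarily on $\C^2\otimes\mathcal H_f$ and transforms $K_v(x)$ with axis $n$ into $K_{Tv}(Tx)$ with axis $Tn$. Hence
\begin{equation}\label{cov}
e_{Tu}=e_u\big|_{n=T^{-1}e_z},\qquad q_{Tu}=T\,q_u\big|_{n=T^{-1}e_z}.
\end{equation}
This gives analyticity on $S^2$, and Cauchy's estimate bounds the derivatives.

The coefficient of $\lambda^2$ in \eqref{qe} comes from the diagram with one chord. With $\hat k=k/|k|$ and $\Delta:=\omega_v(k)+|k|^2/2m$, we find
\[
q_v=\lambda^2\int_{|k|\le1}k\,|k|\Big(\frac{1-\hat k_z^2}{\Delta^2}+\frac{1+\hat k_z^2}{(\Delta+\omega_0)^2}\Big)dk+O(\lambda^4).
\]
Pairing $k$ with $-k$ shows that $u\cdot q_u\ge c\lambda^2-C\lambda^4>0$.
\end{proof}

\subsection{From velocities to momenta}
We recall the standard inequality
\begin{equation}\label{lip}
E(p+k)\le E(p)+|k|\qquad(p,k\in\R^3).
\end{equation}
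To prove it, take a unit vector $\psi$ with finitely many photons of bounded momenta, and normalized one-photon functions $\phi_i$ whose supports shrink to $k$. Then $b(\phi_i)\psi\to0$ and $H(p+k)b^*(\phi_i)\psi-b^*(\phi_i)(H(p)+|k|)\psi\to0$. So $E(p+k)\le\langle\psi,H(p)\psi\rangle+|k|$.

For $y\in\R^3$, let $v(y)$ be the point of the closed unit ball nearest to $y$. We set
\[
\mathsf p(y):=my+q_{v(y)}=p_{v(y)}+m\big(y-v(y)\big).
\]

\begin{lemma}\label{homeo}
The map $\mathsf p$ is a bi-Lipschitz homeomorphism of $\R^3$. If $|\mathsf p(y)|\le\nu$, then $E(\mathsf p(y))=L_{v(y)}(\mathsf p(y))$.
\end{lemma}

\begin{proof}
Let $\delta:=E(p_v)-L_{v'}(p_v)\ge0$. At $p=p_v+m(v'-v)$, we combine the lower bound in \eqref{sandwich} for $v'$ with the upper bound for $v$. This gives $\delta\ge\frac m2|v-v'|^2$. Next, \eqref{green} and \eqref{frame} show that
\[
G_{v'}(t,p_{v'}-p_v)=G_v(t+\delta,0).
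\]
By Lemma \ref{prop}, $c/(t+\delta)\le C/(t+|p_v-p_{v'}|^2)$ for all $t>0$, and so $\delta\ge c|p_v-p_{v'}|^2$. Adding the inequalities with $v$ and $v'$ exchanged, we obtain
\begin{equation}\label{mono}
(v-v')\cdot(p_v-p_{v'})\ge\max\big(m|v-v'|^2,\ c|p_v-p_{v'}|^2\big).
\end{equation}
In particular $q_v$ is Lipschitz in $v$, and $\mathsf p$ is Lipschitz.

For $v=v(y)$ and $v'=v(y')$ we have $(y-v)\cdot(v-v')\ge0$ and $(y'-v')\cdot(v'-v)\ge0$. So \eqref{mono} gives $m|v-v'|\le|\mathsf p(y)-\mathsf p(y')|$. It follows that
\[
m|y-y'|\le|\mathsf p(y)-\mathsf p(y')|+|q_v-q_{v'}|\le C|\mathsf p(y)-\mathsf p(y')|.
\]
The map $\mathsf p$ is onto by Brouwer's theorem, because $\mathsf p(y)-my$ is bounded. Finally, for $|u|=1$ and $s\ge0$, \eqref{lip} gives $E(p_u+su)\le E(p_u)+s=L_u(p_u+su)$. The reverse inequality is \eqref{sandwich}.
\end{proof}

We define $\cD:=\mathsf p(\{|y|<1\})$, so that $\cC=\mathsf p(S^2)$.

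\subsection{The eigenprojection}
Let $\Omega_\downarrow:={\downarrow}\otimes\Omega$, where the unit vector $\downarrow$ spans the kernel of $P_\uparrow$.

\begin{lemma}\label{proj}
For $|v|\le1$, the projection $\Pi(p_v)$ has rank one, and $\|\Pi(p_v)\Omega_\downarrow\|^2\ge1-C\lambda^2$. It is real analytic in $(v,\lambda)$ for $|v|<1$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $W(k):=E(p_v-k)+|k|-E(p_v)$, and suppose that $|k|\le1$. By Lemma \ref{homeo}, we can write $p_v-k=p_{v'}+sv'$, where $s\ge0$, and $s=0$ unless $|v'|=1$. The bound on $\delta$ in the preceding proof gives
\[
W(k)\ge W_1+c|k+sv'|^2,\qquad W_1:=\omega_v(k)+s(1-v\cdot v').
\]
Since $|k|\le|k|+s=W_1+v\cdot(k+sv')$, one of $W_1$ and $|k+sv'|$ is at least $|k|/2$. Hence $W(k)\ge c(\theta(k)+|k|^2)$. By \eqref{lip}, $W$ is non-decreasing along rays, so it is also positive for $|k|>1$.

Let $\psi$ be any normalized ground state of $H(p_v)$. The pull-through formula reads
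\[
\big(H(p_v-k)+|k|-E(p_v)\big)b(\uk)\psi=i\lambda|k|^{\frac12}\mathbf 1_{|k|\le1}\,\epsilon(\uk)\cdot\sigma\,\psi .
\]
In the variables $\kappa=|k|$ and $\theta$, we have $dk=8\pi\kappa\,d\kappa\,d\theta$ after integration over the azimuth. The expected number of photons is therefore at most
\[
C\lambda^2\int_0^1\int_0^\infty\frac{\kappa^2\,d\theta\,d\kappa}{(\theta+\kappa^2)^2}=C\lambda^2 .
\]
It follows that $\omega_0\langle\psi,P_\uparrow\psi\rangle\le e_v+|\lambda\langle\psi,H_I\psi\rangle|\le C\lambda^2$. Thus $|\langle\Omega_\downarrow,\psi\rangle|^2\ge1-C\lambda^2>0$ for every normalized ground state, and the eigenvalue is simple.

\textbf{Step 2.} Let $z=(v,\lambda)$ be real and close to a point $z_0=(v_0,\lambda_0)$ with $|v_0|<1$. We use the holomorphic family of data from the proof of Lemma \ref{anv}. For $0<t\le1$, the vector $\Psi_t(z):=t\,\sG_z(t,0)\Omega_\downarrow$ is real analytic in $z$.

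The second identity in \eqref{green}, with $M=1$, extends $\langle\Psi_t(z'),\Psi_t(z)\rangle$ holomorphically in $(z',z)$ to a polydisc whose radius $\delta_0$ does not depend on $t$. This extension is bounded uniformly in $t$. Indeed, $t|G(t,0)|\le C$, and for $\rho_j<t\le\rho_{j-1}$ Lemma \ref{major}(b) gives $w_\infty=w_j\le6(t+\rho_j)/\rho_j\le C$.

If $\Psi_{t,\alpha}$ is a Taylor coefficient of $\Psi_t$ at $z_0$, then $\|\Psi_{t,\alpha}\|^2$ is a Taylor coefficient of the extension. So $\|\Psi_{t,\alpha}\|^2\le C\delta_0^{-2|\alpha|}$. Hence the $\Psi_t$ extend to uniformly bounded holomorphic functions on a fixed polydisc. At real points they converge to $\Psi:=\Pi(p_v)\Omega_\downarrow\ne0$ as $t\downarrow0$. By Vitali's theorem $\Psi$ is real analytic, and so is $\Pi(p_v)=|\Psi\rangle\langle\Psi|/\|\Psi\|^2$.
\end{proof}

\subsection{The singularity at the threshold}
\begin{lemma}\label{thr}
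For every $u\in S^2$, the expansion \eqref{law} holds with some $\beta_u>0$.
\end{lemma}

The logarithm comes from the emission and reabsorption of a single soft photon, almost parallel to $u$, by the dressed atom. The proof is given in Appendix \ref{appB}.

\section{Proof of Theorem \ref{main}}\label{fin}

By Lemmas \ref{anv} and \ref{homeo}, $\mathsf p$ is bi-Lipschitz, and it is real analytic in $(y,\lambda)$ on each of the sets $|y|<1$, $|y|=1$ and $|y|>1$. Its derivative in $y$ on each of them is therefore injective. So $\cC$ is an embedded analytic surface, and $\mathsf p^{-1}$ is real analytic in $(p,\lambda)$ off $\cC$. The half-lines $\{p_u+su\}$ are the images of the half-lines $\{|y|>1,\ y/|y|=u\}$. The ball $|p|\le m$ contains $p_0\in\cD$. It does not meet $\cC$, because $|p_u|\ge m+u\cdot q_u>m$. Hence it lies in $\cD$.

\medskip\noindent\emph{Proof of (1) and (2).} We have $\nu\ge e^{c/\lambda^2}$. For $|p|<\nu$, Lemma \ref{homeo} and \eqref{sandwich} give
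\[
E(p)=\max_{|v|\le1}L_v(p)=L_{v(\mathsf p^{-1}(p))}(p).
\]
So $E$ is convex, and it is real analytic in $(p,\lambda)$ off $\cC$. The Lipschitz function $v\circ\mathsf p^{-1}$ is a subgradient of $E$ at each point, and so it is the gradient. The claims about $\Pi$ on $\overline{\cD}$ follow from Lemma \ref{proj}. If $p=p_u+su$ and $|p|<\nu$, then by \eqref{frame} a ground state of $H(p)$ is an eigenvector of $K_u(q_u+su)$ with eigenvalue $e_u$. Lemma \ref{HF} forces $s=0$.

\medskip\noindent\emph{Proof of (3).} The expansion is Lemma \ref{thr}. Together with (2), it gives
\[
E(p_u+su)+E(p_u-su)-2E(p_u)=\beta_us^2+o(s^2),
\]
while $E(p_u+su)$ is affine in $s$ for small $s\ge0$. Since $\beta_u>0$, $E$ is not twice differentiable at $p_u$.

By Lemma \ref{HF} and the covariance used in \eqref{cov}, $d_u$ is real analytic in $u\in S^2$. By Lemma \ref{proj}, $d_u=-e_z+O(\lambda)$. So the analytic function $u\wedge d_u$ is not identically zero, and it is non-zero on a dense subset of $S^2$. For such $u$, \eqref{law} excludes a $C^3$ extension of $E|_{\cD}$ near $p_u$. Every neighborhood of a point of $\cC$ contains such a point $p_u$.

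\medskip\noindent\emph{Proof of (4).} Let $|p|\ge2$ and $\hat p=p/|p|$. For all $p'$ we have $|p-p'|\le|p|-\hat p\cdot p'+|p'|^2/(2|p|)$. By \eqref{lip} and the fiber decomposition, it follows that
\begin{equation}\label{trial}
E(p)\le|p|+\big\langle\Psi,(H-\hat p\cdot P_{tot})\Psi\big\rangle+\frac{\langle\Psi,P_{tot}^2\Psi\rangle}{2|p|}
\end{equation}
for unit vectors $\Psi\in L^2(\R^3)\otimes\C^2\otimes\mathcal H_f$.

We take for $\Psi$ a product of three factors. The first is a fixed real Gaussian, in which $e^{ik\cdot x}$ has expectation $e^{-|k|^2}$. The second is a spinor in which the expectation of $\sigma$ is a unit vector $d\perp\hat p$. The third is the coherent state with amplitude
\[
\phi(\uk)=i\lambda\,\mathbf 1_{|k|\le1}\,\frac{|k|^{1/2}e^{-|k|^2}\,\epsilon(\uk)\cdot d}{(1+\delta)|k|-\hat p\cdot k},\qquad\delta:=|p|^{-\frac12}.
\]
The second term on the right of \eqref{trial} is then at most
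\[
C-\lambda^2\int_{|k|\le1}\frac{e^{-2|k|^2}|\hat k\wedge d|^2}{1+\delta-\hat p\cdot\hat k}\,dk\le C-c\lambda^2\log\frac1\delta .
\]
Also $\|\phi\|^2\le C/\delta$, so that $\langle\Psi,P_{tot}^2\Psi\rangle\le C\delta^{-2}=C|p|$. Hence
\[
E(p)\le|p|+C-c\lambda^2\log|p| .
\]
The function $s\mapsto E(p_u+su)-E(p_u)-s$ vanishes for small $s>0$. By the last bound, it is negative at $s=e^{C'/\lambda^2}$ if $C'$ is large. So it is not real analytic on $(0,e^{C'/\lambda^2})$. \qed

\appendix

\section{Proof of Lemma \ref{major}}\label{appA}

We work in the scalar Fock space over $L^2(\{|k|\le1\})$. For a non-negative function $\varpi$, we use the standard bound
\begin{equation}\label{std}
\|b(F)\psi\|\le\|F/\sqrt\varpi\|\,\|d\Gamma(\varpi)^{1/2}\psi\| .
\end{equation}
As before, $dk=8\pi\kappa\,d\kappa\,d\theta$, with $0\le\theta\le\kappa/2\le\frac12$. All constants in this appendix are numerical.

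\subsection{Step 1: The initial scale}
Let $F=g|k|^{1/2}$ and $\varpi=\theta+|k|/R$. Then $\|F/\sqrt\varpi\|\le C\gamma$. The operator $T_i:=1+h(\xi_i+d\Gamma(\zeta_\theta))$ satisfies $d\Gamma(\varpi)\le3T_i$, by Lemma \ref{geo}(a). Hence
\begin{equation}\label{TT}
\|b(F)T_i^{-1/2}\|\le C\gamma,\qquad T_i\ge1 .
\end{equation}
We bound $\mathbf 1[h>1]/h$ by $2/(1+h)$. Fix the positions of $a$ legs among $a+\ell$ vertices. By Wick's theorem, the sum over all pairings is the vacuum expectation of a product. This product has a factor $b(F)+b^*(F)$ for each paired vertex and a factor $2T_i^{-1}$ for each line. By \eqref{TT} it is at most $2^{a-1}(C\gamma)^\ell$.

If $a=0$, we sum over $\ell\ge2$ and obtain $C\gamma^2$. If $a\ge1$ and $C\gamma\le\frac12$, we obtain
\[
2^{a-1}\sum_{\ell\ge0}\binom{a+\ell}{a}(C\gamma)^\ell=2^{a-1}(1-C\gamma)^{-a-1}\le4^a .
\]
This proves (a). Since $f_0\ge(2/3)^{1/2}$, it also gives $w_0\le5^a\Phi_0$, which implies (b) for $j=0$.

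\subsection{Step 2: Cutting at the low lines}
Assume (b) at scale $j$, and write $\rho=\rho_j$. In a configuration that contributes to $w_{j+1}-w_j$, we cut all low lines and all low chords. This leaves $J\ge2$ blocks. The $i$-th block has $a_i$ original legs and $\ell_i$ new legs, which are ends of low chords. Let $\ell=\sum\ell_i$. Since the original diagram is a skeleton, $a_i+\ell_i\ge1$, and each block is a skeleton.

Fix the order of the old and new legs in each block, the pairing of the new legs, and their momenta. The sum over the $i$-th block is then $w_j$, evaluated on a path, and we bound it by (b). Each low line receives the factor $(h+\rho)/h\le128$. Thus
\begin{equation}\label{rec}
w_{j+1}-w_j\le\Phi_j\sum_{J\ge2}\ \sum_{(a_i),(\ell_i)}128^{J-1}\,I(\ell_1,\dots,\ell_J)\prod_{i=1}^J\binom{a_i+\ell_i}{a_i}6B^{a_i+\ell_i-1}.
\end{equation}
Here $I$, which also depends on $(a_i)$, is a sum over the pairings of new legs from different blocks. Each term is the integral of $\prod_{\mathsf c}g^2|k_{\mathsf c}|f_j(k_{\mathsf c})^2$ over the set where $h\le\rho$ on all cut lines.

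\subsection{Step 3: The low chords}
We claim that
\begin{equation}\label{I}
I\le(C\gamma)^\ell\rho^{1/8}\quad\text{if }\ell\ge2,\qquad\text{and}\qquad I\le(C\gamma\rho^{1/4})^\ell\quad\text{if }a=0,\ \xi_0\in\cR_0 .
\end{equation}
By Lemma \ref{geo}, the chords over a low line satisfy $\sum\theta(k_{\mathsf c})\le\rho$ and $\sum|k_{\mathsf c}|\le R'$. Here $R'=2R$ in general, and $R'=6\sqrt\rho$ in the second case. Let
\[
\varpi:=\frac12\Big(\frac\theta\rho+\frac{|k|}{R'}\Big),\qquad F:=g|k|^{\frac12}f_j\,\mathbf 1[\theta\le\rho,\ |k|\le R'],\qquad\chi:=\mathbf 1[d\Gamma(\varpi)\le1].
\]
Since $F^2\le4g^2/(\rho\kappa)$, integration over $\theta$ gives, for any interval $U\subset[0,1]$,
\begin{equation}\label{Fint}
\int_{|k|\in U}\frac{F^2}\varpi\,dk\le Cg^2\int_{U\cap[0,R']}\log\Big(1+\frac{R'}\kappa\Big)d\kappa .
\end{equation}
For $R'=2R$ this is at most $C\gamma^2|U|^{1/2}$, by the Cauchy--Schwarz inequality. For $R'=6\sqrt\rho$ it is at most $Cg^2\sqrt\rho$.

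For each new leg we specify whether its partner lies to the left or to the right. There are at most $2^\ell$ choices. Suppose that $\ell_i'$ legs of the $i$-th block have their partner to the left, and $\ell_i''$ to the right. By Wick's theorem, the sum over the pairings is the vacuum expectation of the product of the operators $b^*(F)^{\ell_i'}b(F)^{\ell_i''}$, separated by the projections onto $\{h\le\rho\}$. These projections are smaller than $\chi$. Since $b(F)$ preserves the range of $\chi$, \eqref{std} gives
\[
\|\chi\,b^*(F)^{\ell_i'}b(F)^{\ell_i''}\chi\|\le\|F/\sqrt\varpi\|^{\ell_i}.
\]
This proves the second bound in \eqref{I}, and the first one without the factor $\rho^{1/8}$.

To gain this factor, consider the last block with $\ell_i\ge1$. It creates $\ell_i$ photons from the vacuum. The projection on its left confines their total momentum to a fixed ball of radius $\sqrt\rho$. It also imposes $\sum\varpi\le1$, and hence $\ell_i!\prod\varpi\le1$, by the inequality of the arithmetic and geometric means. The squared norm of the projected state is therefore at most the integral of $\prod F^2/\varpi$ under the constraint on the total momentum. We integrate first over one of the photons, and use \eqref{Fint} with $|U|\le2\sqrt\rho$. The result is at most $(C\gamma)^{2\ell_i}\rho^{1/4}$. This proves \eqref{I}.

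\subsection{Step 4: Summation}
We use the elementary bounds
\[
\frac{128\cdot6}B\le\frac18,\qquad\binom{a_i+\ell_i}{a_i}\le2^{a_i+\ell_i},\qquad\#\{(a_i)\}\le2^{a+J},\qquad\sum_{(\ell_i):\,\ell\ge\ell_0}x^\ell\le2^J(2x)^{\ell_0},
\]
the last for $0\le x\le\frac12$. For small $\gamma$, they show that the terms of \eqref{rec} with $\ell\ge2$ sum to at most
\begin{equation}\label{loops}
C\gamma^2\rho^{1/8}(4B)^a\Phi_j .
\end{equation}
The terms with $\ell=0$ have $I\le1$ and all $a_i\ge1$, so they occur only if $a\ge2$.

Next we compare $\Phi_j$ with $\Phi_{j+1}$. For $a\ge2$ we have $\Phi_j\le8^{2-a}\Phi_{j+1}$, because $f_{j+1}\ge8f_j$. For $a=1$, let $h_-\le h_+$ be the two numbers $h(\xi_0),h(\xi_1)$, and let $h_*:=\max(\theta(k_1),\frac14|k_1|^2)$. Then $h_*\le h_+$, and
\[
\Phi_j^2=\frac{h_-+\rho_j}{\rho_j}\cdot\frac{h_++\rho_j}{h_*+\rho_j}
\]
is non-decreasing in $j$. We can now close the induction.

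\emph{Case $a=1$.} We sum \eqref{loops} over all scales up to $j$. This gives $w_{j+1}\le(5+C\gamma^2)\Phi_{j+1}\le6\Phi_{j+1}$.

\emph{Case $a=2$.} There is one term with $\ell=0$, and its low line carries $\xi_1$. It therefore occurs at one scale at most. Summing over the scales, we get $w_{j+1}\le(25+128\cdot36+C\gamma^2)\Phi_{j+1}\le6B\Phi_{j+1}$.

\emph{Case $a\ge3$.} The sum of $w_j$ and the terms with $\ell=0$ is at most
\[
6B^{a-1}\Phi_j\sum_{J\ge1}\binom{a-1}{J-1}8^{1-J}\le6B^{a-1}\Big(\frac98\Big)^{a-1}8^{2-a}\Phi_{j+1}\le3B^{a-1}\Phi_{j+1}.
\]
The bound \eqref{loops} is at most $C\gamma^2B^a\Phi_{j+1}\le3B^{a-1}\Phi_{j+1}$ for small $\gamma$.

This proves (b), and \eqref{loops} gives (c).

Now let $a=0$ and $\xi_0\in\cR_0$. By Lemma \ref{geo}(b), low lines exist only if $h(\xi_0)\le50\rho$, and then $\Phi_j\le51\rho$. By the second bound in \eqref{I}, the terms with $\ell\ge2$ sum to at most $C\gamma^2\rho^{3/2}$, and those with $\ell\ge4$ to at most $C\rho^2$. This proves (d) and the first claim in (e). If $\ell=2$, there are two blocks, with one leg each. Insert in one of them the largest value of $\bar h^{-1/2}$ on its lines. By (c), the sum over that block becomes at most
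\[
w_0+\sum_{i<j}\rho_{i+1}^{-1/2}(w_{i+1}-w_i)\le C\rho_j^{-3/8}\Phi_j ,
\]
in place of $6\Phi_j$. So the total is at most $C\rho^{3/2-3/8}$, which completes the proof of (e). \qed

\section{Proof of Lemma \ref{thr}}\label{appB}

We fix $\lambda$ and take $v=u\in S^2$. All points $\xi$ are real and lie in $\cR_0$. Matrix entries refer to an orthonormal basis whose first vector spans the range of $P$.

\subsection{Step 1: The propagator near the origin}
For small $h$, let
\[
\fd:=\frac1{G_{11}}=\frac{\det D}{D_{22}}=D_{11}-\frac{D_{12}D_{21}}{D_{22}} .
\]
By \eqref{X}, $D_{22}$ is close to $\omega_0$, and $D_{12},D_{21}=O(h^{1/2})$. So the derivatives of $\fd$ of weight at most $1$ are bounded, and its other derivatives obey \eqref{sharp}. Moreover,
\begin{equation}\label{B1}
\partial^\alpha\fd=-\partial^\alpha Y_{11}+O(1)\qquad\text{if }[\alpha]=\tfrac32 .
\end{equation}
Both $\fd$ and $\nabla_l\fd$ vanish at the origin. Integrating as in \eqref{taylor}, we see that the derivatives of weight $1$ have limits there, and that
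\begin{equation}\label{B2}
\partial^\alpha\big(Z\fd-\tau-Q(l)\big)=O\Big(h^{\frac32-[\alpha]}\log\frac1h\Big),\qquad|\alpha|\le3 .
\end{equation}
Here $Z=1+O(\gamma^2)$ is a constant, and $Q(l)=(\frac1{2m}+O(\gamma^2))|l|^2$ is a positive quadratic form. We set $\beta=\beta_u:=Q(u)$. We have
\[
G=\frac1\fd\begin{pmatrix}1\\-D_{21}/D_{22}\end{pmatrix}\begin{pmatrix}1&-D_{12}/D_{22}\end{pmatrix}+\frac{\bar P}{D_{22}},
\]
and $\partial^\alpha D_{12},\partial^\alpha D_{21}=O(h^{1/2-[\alpha]})$. Hence $tG(t,0)\to ZP$ as $t\downarrow0$, and
\begin{equation}\label{B3}
\partial^\alpha G=ZP\,\partial^\alpha\frac1{\tau+Q(l)}+O\Big(h^{-2}\log\frac1h\Big)\qquad\text{if }[\alpha]=\tfrac32 .
\end{equation}

\subsection{Step 2: Reduction to one photon}
Let $V$ be the vector of the sums $V[G]$ with one leg, which carries the components of $\sigma$. Write $\zeta=\zeta_{\omega_u}(k)$. We claim that, for $[\alpha]=\frac32$,
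\begin{equation}\label{B4}
\partial^\alpha Y(\xi)=\lambda^2\int_{|k|\le1}|k|\ \epsilon(\uk)\cdot V(\xi,\xi+\zeta)\ (\partial^\alpha G)(\xi+\zeta)\ \epsilon(\uk)\cdot V(\xi+\zeta,\xi)\,d\uk+O(1).
\end{equation}
We differentiate $Y=\Sigma[G]$ term by term. Consider the terms in which all derivatives fall on one line, and exactly one chord passes over this line. Cutting there gives two skeletons with one leg each. Conversely, joining two such skeletons gives a skeleton. So these terms sum to the integral in \eqref{B4}.

We bound the other terms by the majorant. The part $w_0$ contributes $O(1)$. In $w_{j+1}-w_j$, the derivatives cost at most $C\rho_j^{-3/2}$. By Lemma \ref{major}(e), the configurations with two or more low chords therefore contribute $O(\rho_j^{1/2})$. If there is only one low chord, at least one derivative falls on a line that is not low. The cost is then at most $C\rho_j^{-1}$ times the value of $\bar h^{-1/2}$ on that line. By Lemma \ref{major}(e), the contribution is $O(\rho_j^{1/8})$. Summing over $j$ proves \eqref{B4}.

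\subsection{Step 3: The vertex}
Consider the majorants of $V(\xi,\xi+\zeta)$ and $V(\xi+\zeta,\xi)$, for $h(\xi)\le1$. By Lemma \ref{geo}(b), only the scales with $50\rho_j\ge h(\xi)$ contribute, and $\Phi_j\le C$ at these scales. By Lemma \ref{major}(b),(c), $V$ is bounded, and the configurations with a line on which $h\le\rho_j$ contribute $O(\rho_j^{1/8})$. Both bounds are uniform in $\xi$ and $k$. Thus the integrands are uniformly integrable, and the sum over $N$ converges uniformly.

In a skeleton with one leg, a chord passes over every line. So the integrands converge almost everywhere as $\xi\to0$ and $k\to0$. Consequently both vertex functions tend to the same limit $V_0$.

We now multiply the second identity in \eqref{green} by $t^2$, take $M=\sigma$, and let $t\downarrow0$. Since $\Pi\sigma\Pi=d_u\Pi$ and $\langle\Pi\rangle_\Omega=ZP$ for $\Pi=\Pi(p_u)$, we obtain
\begin{equation}\label{B5}
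Z\,PV_0P=d_u\,P .
\end{equation}

\subsection{Step 4: The logarithm}
Let $\xi=(s^2,su)$, $\Lambda:=\log(1/s)$ and $\partial_u:=u\cdot\nabla_l$. We take $\partial^\alpha=\partial_u^3$ or $\partial^\alpha=\partial_\tau\partial_u$, and insert \eqref{B3} into \eqref{B4}. We write $\omega_u(k)=\kappa^2x$ with $\kappa=|k|$, so that $|k|\,dk=\kappa^4\,d\kappa\,dx\,d\varphi$, where $\varphi$ is the azimuth. By Lemma \ref{geo}(b),
\[
h(\xi+\zeta)\ge c\big(s^2+\kappa^2(1+x)\big).
\]
Hence the error term in \eqref{B3} contributes $O(1)$. So do the region $\kappa\le s$ and any region where $\kappa$ is bounded below. What remains is dominated by $C(1+x)^{-5/2}\,dx\,d\varphi\,d\kappa/\kappa$.

For fixed $x$, we have $k/\kappa\to u$ as $\kappa\to0$. The sum of $|\epsilon(\uk)\cdot d_u|^2$ over the polarizations then tends to $|u\wedge d_u|^2$. We apply dominated convergence in $(x,\varphi)$ as $\kappa\to0$ and $s/\kappa\to0$, and then integrate $d\kappa/\kappa$ over $[s,1]$. With \eqref{B5} and $\Theta:=2\pi\lambda^2|u\wedge d_u|^2$, this gives
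\[
Z\,\partial^\alpha Y_{11}(\xi)=\Theta\Lambda\int_0^\infty\Big(\partial^\alpha\frac1{\tau+Q}\Big)(x,u)\,dx+o(\Lambda).
\]
The integral equals $-4$ for $\partial_u^3$, and $2/\beta$ for $\partial_\tau\partial_u$. By \eqref{B1},
\[
Z\,\partial_u^3\fd(\xi)=(4\Theta+o(1))\Lambda,\qquad Z\,\partial_\tau\partial_u\fd(\xi)=-\Big(\frac{2\Theta}\beta+o(1)\Big)\Lambda .
\]

Let $F_0(s):=Z\fd(s^2,su)$ and $F_1(s):=Z(\partial_\tau\fd)(s^2,su)$. By \eqref{sharp} for $\fd$, we have $F_0'''=Z(\partial_u^3+6\partial_\tau\partial_u)\fd+O(1)$ and $F_1'=Z\partial_\tau\partial_u\fd+O(1)$. We integrate, with the initial values given by \eqref{B2}:
\[
F_0(s)=(1+\beta)s^2+\Big(\frac{2\Theta}3-\frac{2\Theta}\beta+o(1)\Big)s^3\Lambda,\qquad F_1(s)=1-\Big(\frac{2\Theta}\beta+o(1)\Big)s\Lambda .
\]
Therefore
\begin{equation}\label{B6}
\frac{F_0(s)}{F_1(s)}=(1+\beta)s^2+\Big(\frac{8\Theta}3+o(1)\Big)s^3\Lambda .
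\end{equation}

\subsection{Step 5: The position of the pole}
By Lemma \ref{anv}, the surface $\cC$ is $C^1$-close to the sphere $|p|=m$. So, for small $s>0$, we have $p_u-su=p_v$ for some $|v|<1$. Let
\[
\delta(s):=E(p_u-su)-E(p_u)+s .
\]
By \eqref{sandwich}, $0\le\delta(s)\le s^2/2m$. By \eqref{green} and \eqref{frame}, $G_u(t,su)=G_v(t+\delta(s),0)$ for all $t>0$.

In the basis fixed above, let $\fd_v(t):=1/(G_v(t,0))_{11}=\det D_v/(D_v)_{22}$. Near $t=0$, the entry $(D_v)_{22}$ is again close to $\omega_0$, and $\det D_v\to0$ as $t\downarrow0$. So $\fd_v(0+)=0$, and \eqref{sharp} gives $|\fd_v''(t)|\le Ct^{-1/2}$, uniformly in $v$. Hence $\fd_v(t)=t\,\fd_v'(t)+O(t^{3/2})$. At $t=s^2+\delta(s)$, this reads
\[
F_0(s)=\big(s^2+\delta(s)\big)F_1(s)+O(s^3).
\]
With \eqref{B6} we obtain $\delta(s)=\beta s^2+(\frac83\Theta+o(1))s^3\Lambda$, which is \eqref{law}. \qed

\end{document}
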